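\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\M}{\mathfrak M}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Optimal posterior contraction and exact minimax risk\\ in the Shape Invariant Model}
\author{Claude}
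\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Shape Invariant Model, in which an unknown periodic shape $f^0$ is shifted at random according to an unknown law $g^0$ and then observed in white noise. The target is the law $\PP_{f^0,g^0}$ of one curve. For shapes of Sobolev regularity $s\geq 1$, Bontemps and Gadat obtained the Hellinger contraction rate $n^{-s/(2s+2)}\log n$, adaptively when $s\le 3$, and left the minimax rate open.

We construct a single prior whose posterior contracts at the rate $n^{-s/(2s+1)}$, with no logarithmic factor, for every $s>0$ and every $g^0$. This rate is optimal. We also find the exact asymptotic minimax risk for the squared Hellinger and Kullback--Leibler losses, and attain it with an estimator that knows neither the regularity nor the radius. It is the same as in the model without any shift.
\end{abstract}

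\section{Introduction}

The Shape Invariant Model (SIM) describes a sample of curves that are noisy, randomly translated copies of one common shape. It is the simplest deformable template model. It is used for signals that are recorded with an unknown delay, such as heart beats, and it appears under the name of multi-reference alignment as an idealisation of cryo-electron microscopy.

Most of the statistical literature deals with the recovery of the shape. Bigot and Gadat \cite{BiG} found minimax rates when the law of the shifts is known. For uniform shifts and band-limited shapes, the dependence of the risk on the noise level and on the dimension is described in \cite{BNR} and \cite{DFZ}. A deconvolution approach to a functional version of the problem is developed in \cite{ALSS}.

The situation where the shape $f^0$ and the law $g^0$ of the shifts are both unknown and non-parametric was studied by Bontemps and Gadat \cite{BG1,BG2,BG3}. They put a random Fourier series prior on $f$ and a Dirichlet process prior on $g$. When $f^0$ has Sobolev regularity $s\geq1$, Theorem 2.2 of \cite{BG1} states that the posterior contracts around the law $\PP_{f^0,g^0}$ of a curve at the Hellinger rate $n^{-s/(2s+2)}\log n$, for a prior tuned with $s$. A second prior, free of $s$, gives the same rate for $s\in[1,3]$ and the rate $n^{-3/8}\log n$ beyond. The authors point out that the minimax rate is unknown, and suggest that the denominator $2s+2$ may reflect the presence of two unknown functions. We are not aware of any later improvement.

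The law $\PP_{f,g}$ is a Gaussian location mixture in infinite dimension, and the metric theory of Gaussian mixtures has advanced a good deal since \cite{GvdW}. Approximation by finite mixtures on the line is studied in \cite{MWY}. For bounded mixing laws, the Kullback--Leibler divergence was shown to be comparable to the squared Hellinger distance in fixed dimension by Jia, Polyanskiy and Wu \cite{JPW}, and with dimension-free constants by Lee and Ma \cite{LM}. Jung and Gao \cite{JG} compared the Hellinger and total variation distances. Comparisons of this kind do not change the exponent of \cite{BG1}, which comes from the number of atoms used to approximate $g^0$ and from the prior.

Our aim is to settle the estimation problem for $\PP_{f^0,g^0}$. We prove that the optimal rate is $n^{-s/(2s+1)}$ for all $s>0$, and that one posterior distribution reaches it for all $s$ at once. We then identify the constant in the minimax risk. The reason behind both results is that, at precision $\epsilon$, any law of the shifts can be replaced by one with about $\epsilon^{-1/(s+1/2)}$ atoms. This is negligible against the $\epsilon^{-1/s}$ Fourier coefficients needed for the shape. The construction of \cite{BG1} uses about $\epsilon^{-2/s}$ atoms.

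Section \ref{sec:model} introduces the model and the priors and states the two theorems. Section \ref{sec:metric} collects the metric properties of the model. The contraction rate is proved in Section \ref{sec:post} and the exact risk in Section \ref{sec:sharp}. Section \ref{sec:concl} lists some remaining questions. Appendix \ref{app:A} recalls the classical results that we use, and Appendix \ref{app:B} contains the technical proofs.

\section{Model, notations and main results}\label{sec:model}

\subsection{Statistical settings}

\paragraph{Shape Invariant Model}
Let $\M$ be the set of probability measures on the circle $\R/\Z$, which we identify with $[0,1)$. The data are the $n$ complex valued curves
\begin{equation}\label{eq:model}
dY_j(x)=f^0(x-\tau_j)\,dx+dW_j(x),\qquad x\in[0,1],\quad j=1,\dots,n .
\end{equation}
The function $f^0$ is $1$-periodic and square integrable. The unobserved shifts $\tau_j$ have law $g^0\in\M$. The $W_j$ are standard complex Brownian motions, so that $\EE|W_j(1)|^2=1$. All shifts and noises are independent. We write $\PP_{f,g}$ for the law of one curve when the parameters are $(f,g)$, and $\EE_{f,g}$ for the expectation over an $n$-sample.

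\paragraph{Functional setting and Fourier analysis}
We identify $f$ with the sequence $\theta\in\ell^2(\Z)$ of its Fourier coefficients, and $f^0$ with $\theta^0$. The norm of $\ell^2(\Z)$ is $\|\cdot\|$. For $s,R>0$, the Sobolev ball is
\[
\cH_s(R):=\Big\{f:\ \sum_{k\in\Z}(1+|k|^{2s})|\theta_k|^2\le R^2\Big\}.
\]
As in \cite{BG1}, we set $(\theta\bullet\varphi)_k:=\theta_ke^{-2\pi\ii k\varphi}$. In the Fourier domain, \eqref{eq:model} becomes $Y_j=\theta^0\bullet\tau_j+\xi_j\in\Cx^{\Z}$, where the coordinates of $\xi_j$ are independent with density $\pi^{-1}e^{-|z|^2}$ on $\Cx$.

\paragraph{Asymptotic conventions}
Given $s>0$, we put
\begin{equation}\label{eq:scales}
\epsilon_n:=n^{-s/(2s+1)},\qquad K_n:=n^{1/(2s+1)},\qquad J_n:=\lceil K_n^{\beta}\rceil,\qquad \beta:=\frac{4s+1}{4s+2}\in\Big(\frac12,1\Big).
\end{equation}
Thus $n\epsilon_n^2=K_n$ and $K_n^{-s}=\epsilon_n$. The exponent $\beta$ is chosen so that
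\begin{equation}\label{eq:Jn}
J_n^{-s-1/2}\le\epsilon_nK_n^{-1/4},\qquad J_n^{-2s}=o(\epsilon_n/\log n),\qquad J_n\log^5n=o(K_n).
\end{equation}
Unless stated otherwise, the constants $c,C$, the terms $o(\cdot)$ and the meaning of ``$n$ large'' depend only on $s$, $R$ and the prior. In particular, they are uniform over $(f^0,g^0)\in\cH_s(R)\times\M$.

\subsection{Notations on mixture models}

Let $\QQ$ be the law of the noise $\xi_1$, and let $\|\cdot\|_r$ be the norm of $L^r(\QQ)$. For $u\in\ell^2(\Z)$, the series $\langle u,y\rangle:=\sum_ku_k\overline{y_k}$ converges for $\QQ$-almost every $y$. The laws of $u+\xi_1$ and of a curve have the following densities with respect to $\QQ$:
\[
L_u(y):=\exp\big(2\re\langle u,y\rangle-\|u\|^2\big),\qquad p_{f,g}:=\int L_{\theta\bullet\varphi}\,dg(\varphi).
\]
We identify laws with their densities, and write $\EE_ph:=\int hp\,d\QQ$. The Hellinger distance and the Kullback--Leibler divergence are $d_H(p,q)=\|\sqrt p-\sqrt q\|_2$ and $d_{KL}(p,q)=\EE_p\log(p/q)$. Under $\QQ$, the variable $2\re\langle u,y\rangle$ is centred Gaussian with variance $2\|u\|^2$. Hence, for $a\in\R$,
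\begin{equation}\label{eq:gauss}
\EE_\QQ L_uL_v=e^{2\re\langle u,v\rangle},\qquad \EE_\QQ L_u^a=e^{(a^2-a)\|u\|^2},\qquad d_H^2(L_u,L_v)=2\big(1-e^{-\|u-v\|^2/4}\big).
\end{equation}
Jensen's inequality then gives
\begin{equation}\label{eq:moments}
\EE_\QQ\, p_{f,g}^{\,a}\le e^{(a^2-a)\|f\|^2}\qquad\text{for all } a\in\R\setminus(0,1).
\end{equation}

\subsection{Bayesian priors}\label{sec:prior}

Under the prior $\Pi$, the parameters $f$ and $g$ are independent. The posterior $\Pi(\cdot\,|\,Y_1,\dots,Y_n)$ has a density proportional to $\prod_jp_{f,g}(Y_j)$ with respect to $\Pi$.

\paragraph{Prior on $f$}
We draw a cut-off $\ell\geq1$ with probability $2^{-\ell}$, and set $\theta_k=0$ for $|k|>\ell$. The other coefficients are drawn from a damped Student profile with a small scale $\delta\in(0,1]$,
\[
h_\delta(z):=e^{-|z|^2}\big(1+|z|^2/\delta^2\big)^{-3},\qquad z\in\Cx .
\]
This can be done in either of two ways.
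\begin{itemize}
\item \emph{Continuous prior.} Take $\delta=n^{-1/2}$. The $\theta_k$, $|k|\le\ell$, are independent with a density proportional to $h_\delta$.
\item \emph{Lattice prior.} Draw an integer $\mu\ge1$ with probability $2^{-\mu}$, independently of $\ell$, and take $\delta=2^{-\mu}$. Given $\ell$ and $\mu$, the $\theta_k$, $|k|\le\ell$, are independent on the lattice $\delta(\Z+\ii\Z)$ with weights proportional to $h_\delta$.
\end{itemize}
Neither prior depends on $s$ or $R$. The first depends on $n$, like the priors of \cite{BG1}. The second does not.

\paragraph{Prior on $g$}
We keep the Dirichlet process $D_\alpha$ of \cite{BG1}. Its base measure $\alpha$ has a finite total mass $|\alpha|$ and a Lebesgue density that is bounded away from zero.

\subsection{Main results}

\begin{theo}\label{theo:post}
Let $\Pi$ be either of the priors of Section \ref{sec:prior}. For all $s>0$ and $R>0$ there is a constant $M$ such that, for $n$ large,
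\[
\sup_{f^0\in\cH_s(R),\ g^0\in\M}\EE_{f^0,g^0}\,\Pi\Big(d_H(\PP_{f,g},\PP_{f^0,g^0})>Mn^{-s/(2s+1)}\ \Big|\ Y_1,\dots,Y_n\Big)\le4\exp\big(-n^{1/(2s+1)}\big).
\]
\end{theo}

Our second result involves Pinsker's risk
\[
r_n(s,R):=\big((2s+1)R^2\big)^{\frac1{2s+1}}\Big(\frac{2s}{(s+1)\,n}\Big)^{\frac{2s}{2s+1}} .
\]

\begin{theo}\label{theo:sharp}
For all $s>0$ and $R>0$, as $n\to\infty$,
\begin{align*}
\inf_{\widehat\PP}\ \sup_{f^0\in\cH_s(R),\ g^0\in\M}\EE_{f^0,g^0}\,d_H^2(\PP_{f^0,g^0},\widehat\PP)&=\big(\tfrac12+o(1)\big)\,r_n(s,R),\\
\inf_{\widehat\PP}\ \sup_{f^0\in\cH_s(R),\ g^0\in\M}\EE_{f^0,g^0}\,d_{KL}(\PP_{f^0,g^0},\widehat\PP)&=\big(1+o(1)\big)\,r_n(s,R),
\end{align*}
where $\widehat\PP$ ranges over all estimators with values in the probability measures. Both statements remain true if $g^0$ is known to be the Dirac mass at $0$. Moreover, there is one sequence of estimators of the form $\PP_{\hat f,\hat g}$ that attains both asymptotic risks for every $s>0$ and $R>0$.
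\end{theo}

Theorem \ref{theo:post} improves the exponent of \cite[Theorem 2.2]{BG1} for every $s$ and removes the logarithm. It also extends the range of adaptation from $[1,3]$ to $(0,\infty)$, which includes discontinuous and unbounded shapes.

Since $d_H^2\le2$, Theorem \ref{theo:post} implies that the expected posterior average of $d_H^2(\PP_{f,g},\PP_{f^0,g^0})$ is $O(\epsilon_n^2)$. By convexity, this average is at least the risk of the posterior mean. Theorem \ref{theo:sharp} therefore shows that no prior can make it of smaller order uniformly over $\cH_s(R)\times\M$. A change of prior on $f$ was necessary: Proposition \ref{prop:old} shows that the exponent $s/(2s+2)$ is the true one for the prior of \cite{BG1}.

Theorem \ref{theo:sharp} says that, in the worst case and to first order, shifts of arbitrary unknown law cost nothing.

\section{Metric description of the model}\label{sec:metric}

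This section states four properties of the family $\{p_{f,g}\}$. They are proved in Appendix \ref{app:B}.

\subsection{Hellinger neighbourhoods}

The first one controls small changes of the parameters. Part (i) is the Hellinger form of a total variation bound of \cite{BG1}.

\begin{lemma}\label{lem:coupling}
(i) For all $f,f'$ and $g$, we have $d_H(p_{f,g},p_{f',g})\le\|f-f'\|/\sqrt2$.

(ii) Let $f\in\cH_s(R)$. If $g$ and $g'$ admit a coupling $(\varphi,\varphi')$ such that $\Pr(|\varphi-\varphi'|>t)\le\eta$, then
\[
d_H^2(p_{f,g},p_{f,g'})\le2\eta+2\pi^2R^2t^{2(s\wedge1)} .
\]
\end{lemma}

We often apply (ii) to the \emph{$D$-rounding} of a probability measure with at most $J$ atoms, where $D$ is an integer. It is obtained by rounding the locations and weights down to multiples of $1/D$, and adding the missing mass to the first atom. In that case (ii) holds with $t=1/D$ and $\eta=J/D$. There are at most $(D+1)^{2J}$ possible outcomes.

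\subsection{Finite mixtures and entropy estimates}

\begin{proposition}\label{prop:atoms}
Let $f\in\cH_s(R)$ and $g\in\M$. For every integer $J\geq1$, there is $\tilde g\in\M$ with at most $J$ atoms such that
\[
d_H(p_{f,g},p_{f,\tilde g})\le CJ^{-s-1/2}.
\]
\end{proposition}

After rounding, this shows that the Hellinger entropy of $\{p_{f,g}:g\in\M\}$ at scale $\epsilon\le 1/2$ is at most $C\epsilon^{-2/(2s+1)}\log(1/\epsilon)$.

The proof matches moments on short arcs, which is a familiar device for Gaussian mixtures \cite{GvdW,MWY} and accounts for the factor $J^{-s}$. The further factor $J^{-1/2}$ is obtained by choosing the local quadratures independently and without bias. This idea goes back to Haber's stochastic quadratures \cite{Hab}. Siegel and Xu \cite{SX} obtain the same exponent for smoothly parameterised dictionaries, with signed weights. Here the weights must be non-negative and the error is measured in Hellinger distance.

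\subsection{Link between the Hellinger distance and other divergences}

\begin{proposition}\label{prop:compare}
Let $B\geq1$, and let $p=p_{f,g}$ and $q=p_{f',g'}$ with $\|f\|,\|f'\|\le B$.

(i) For $r\geq2$ and $\omega\in(0,1)$, there is $C$ depending only on $r$ and $\omega$ such that
\[
\|p-q\|_r\le e^{CB^2}d_H(p,q)^{1-\omega}.
\]

(ii) Let $\phi$ be of class $\mathcal C^3$ on $(0,\infty)$, with $\phi(1)=0$, $|\phi''(1)|\le b$ and $|\phi'''(x)|\le b(1+x^{-4})$. Then, for an absolute constant $C$,
\[
\big|\EE_p\,\phi(q/p)-2\phi''(1)\,d_H^2(p,q)\big|\le b\,e^{CB^2}d_H(p,q)^{5/2}.
\]
\end{proposition}

Take $\phi(x)=-\log x$, $\log^2x$ and $1/x-1$ in (ii), and recall that $d_H\le\sqrt2$. With $d_H=d_H(p,q)$, we get
\begin{equation}\label{eq:compare}
|d_{KL}(p,q)-2d_H^2|\le e^{CB^2}d_H^{5/2},\qquad \EE_p\log^2\frac pq\le e^{CB^2}d_H^2,\qquad \EE_p\frac pq\le1+e^{CB^2}d_H^2 .
\end{equation}
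Dimension-free bounds for $d_{KL}$ and $\EE_p(p/q)-1$ by a multiple of $d_H^2$ are due to Lee and Ma \cite{LM}, who use another method and obtain better constants. Part (i) is close in spirit to the fixed-dimensional inequalities of \cite{JG}. For Theorem \ref{theo:sharp} we need the exact leading term in (ii), which we derive from hypercontractivity.

\subsection{Linearisation in the high frequencies}\label{sec:lin}

Fix an integer $\ell$, a sequence $\vartheta$ supported on $\{|k|\le\ell\}$, and $\tilde g\in\M$. Put $q:=p_{\vartheta,\tilde g}$. For $|k|>\ell$, define
\[
a_k(y):=\frac1{q(y)}\int e^{-2\pi\ii k\varphi}L_{\vartheta\bullet\varphi}(y)\,d\tilde g(\varphi),\qquad S_k(y):=y_k\overline{a_k(y)},\qquad I_k:=\EE_q|a_k|^2 .
\]
The function $a_k$ is the conditional expectation of the $k$-th phase given the low frequencies. It depends only on $(y_j)_{|j|\le\ell}$, and $|a_k|\le1$, so that $I_k\le 1$. Under $q$, the high frequencies are pure noise and are independent of the low ones. Therefore
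\begin{equation}\label{eq:orth}
\EE_qS_k=0,\qquad\EE_qS_jS_k=0,\qquad\EE_qS_j\overline{S_k}=I_k\mathbf 1_{j=k}.
\end{equation}
For $u\in\ell^2(\Z)$ supported on $\{|k|>\ell\}$, let
\[
q_u:=p_{\vartheta+u,\tilde g},\qquad Tu:=2\re\sum_ku_k\overline{S_k},\qquad\|u\|_I^2:=\sum_kI_k|u_k|^2 .
\]

\begin{proposition}\label{prop:lin}
There is an absolute constant $C$ such that, for all $u,v$ supported on $\{|k|>\ell\}$ with $\|u\|,\|v\|\le1$,
\[
\Big\|\frac{q_u}q-1-Tu\Big\|_{L^2(q)}\le C\|u\|^2,\qquad d_H(q_u,q_v)\le\frac{\|u-v\|_I}{\sqrt2}+C\big(\|u\|^2+\|v\|^2\big).
\]
\end{proposition}

This proposition explains the constant in Theorem \ref{theo:sharp}. The shifts multiply the information on $\theta_k$ by $I_k$, and they multiply the weight of $\theta_k$ in the loss by the same factor. The two effects cancel in the variance, while the bias can only decrease.

\section{Proof of Theorem \ref{theo:post}}\label{sec:post}

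\subsection{Prior mass, sieve and tests}

We follow the scheme of Ghosal, Ghosh and van der Vaart \cite{GGvdV}. Let $(f^0,g^0)\in\cH_s(R)\times\M$ and $p^0:=p_{f^0,g^0}$. The next two propositions hold for both priors and are proved in Appendix \ref{app:B}.

\begin{proposition}\label{prop:mass}
For $n$ large,
\[
\Pi\big(\|f-f^0\|\le C\epsilon_n\big)\geq e^{-CK_n}\qquad\text{and}\qquad D_\alpha\big(g:\ d_H(p^0,p_{f^0,g})\le\epsilon_n\big)\geq e^{-K_n}.
\]
\end{proposition}

\begin{proposition}\label{prop:sieve}
For every $A\geq1$ there is a constant $C_A$ with the following property. For $n$ large, there is a set $\cP_n$ of laws that is covered by at most $e^{C_AK_n}$ Hellinger balls of radius $C_A\epsilon_n$, and such that $\Pi(p_{f,g}\notin\cP_n)\le e^{-AK_n}$.
\end{proposition}

Adaptation without logarithmic loss was obtained in several standard models by Gao and Zhou \cite{GZ}. Their general theorem requires the testing distance to be equivalent to the $\ell^2$ distance, which fails in the SIM. This is why we need a global entropy bound. The use of heavy tails for adaptation is inspired by \cite{AC}. The sieve for $f$ relies on the summability of square roots of prior masses, as in \cite{BC,Wal}. The sieve for $g$ is the stick-breaking sieve of \cite{STG}.

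It remains to bound the denominator of the posterior from below. Let $Z_n(f,g):=\prod_{j\le n}(p_{f,g}/p^0)(Y_j)$.

\begin{lemma}\label{lem:denom}
Let $\Pi$ be any prior, and let $\cV:=\{(f,g):\|f\|\le R+1,\ d_H(p^0,p_{f,g})\le\epsilon\}$. If $\Pi(\cV)\geq e^{-x}$, then for every $z>0$, with probability at least $1-e^{-z}$,
\[
\int Z_n\,d\Pi\geq\exp(-x-Cn\epsilon^2-z).
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, $(\int Z_n\,d\Pi)^{-1}\le\Pi(\cV)^{-2}\int_\cV Z_n^{-1}d\Pi$. By the last bound in \eqref{eq:compare}, the right side has expectation at most $e^x(1+C\epsilon^2)^n$. Markov's inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:post}]
By Proposition \ref{prop:mass}, Lemma \ref{lem:coupling}(i) and Lemma \ref{lem:denom}, there is $C_0$ such that $\int Z_n\,d\Pi\geq e^{-C_0K_n}$ with probability at least $1-e^{-K_n}$.

Take $\cP_n$ from Proposition \ref{prop:sieve} with $A=C_0+1$, and let $M\geq4C_A$. Each ball of the covering that meets $\mathcal U:=\{q:d_H(p^0,q)>M\epsilon_n\}$ lies at distance at least $M\epsilon_n/2$ from $p^0$. Let $\psi$ be the maximum of the tests \eqref{eq:test} attached to these balls. Then
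\[
\EE_{f^0,g^0}\psi\le e^{(C_A-c_0M^2/4)K_n},\qquad\sup_{p_{f,g}\in\mathcal U\cap\cP_n}\EE_{f,g}(1-\psi)\le e^{-c_0M^2K_n/4}.
\]
By Fubini's theorem,
\[
\EE_{f^0,g^0}\Pi(p_{f,g}\in\mathcal U\,|\,Y_1,\dots,Y_n)\le e^{-K_n}+e^{(C_A-c_0M^2/4)K_n}+e^{C_0K_n}\big(e^{-AK_n}+e^{-c_0M^2K_n/4}\big).
\]
This is at most $4e^{-K_n}$ when $M$ is large enough.
\end{proof}

\subsection{The role of the prior on $f$}

In \cite{BG1}, the law $\lambda$ of the cut-off satisfies $ce^{-c_1\ell^2\log^\rho\ell}\le\lambda(\ell)\le Ce^{-c_2\ell^2\log^\rho\ell}$ for some $c_1,c_2>0$ and $\rho\in(1,2)$. The active coefficients are independent centred complex Gaussian variables with variance $\xi_n^2$. The next statement covers the non-adaptive prior of \cite{BG1} for all $s\ge1$, and the adaptive one for $1\le s<3$.

\begin{proposition}\label{prop:old}
Let $\Pi'$ be the product of this prior and $D_\alpha$, with $n^{-1/(s+1)}\le\xi_n^2\le1$ for $n$ large. Let $g^0$ be the Dirac mass at $0$, and let $\theta^0_k=k^{-s-1/2}/\log k$ for $k\geq2$ and $\theta^0_k=0$ otherwise. Then $f^0\in\cH_s(R)$ for some $R$, and for some $c>0$,
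\[
\EE_{f^0,g^0}\,\Pi'\big(d_H(p^0,p_{f,g})\le c\,n^{-s/(2s+2)}/\log n\ \big|\ Y_1,\dots,Y_n\big)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
The first claim holds because $\sum_{k\geq 2} 1/(k\log^2k)$ converges. Let $\ell_n:=\lceil n^{1/(2s+2)}\rceil$. The event that $\ell=\ell_n$ and $|\theta_k-\theta^0_k|\le1/n$ for all $|k|\le\ell_n$ has prior probability at least
\[
\lambda(\ell_n)\exp(-C\ell_n\log n-C\xi_n^{-2})\geq\exp(-C\ell_n^2\log^\rho n).
\]
On this event $\|f-f^0\|\le C\ell_n^{-s}$. Note that $n\ell_n^{-2s}\le\ell_n^2$ and $K_n\le\ell_n^2$. The second part of Proposition \ref{prop:mass} and Lemma \ref{lem:denom} then give $\int Z_n\,d\Pi'\geq\exp(-C\ell_n^2\log^\rho n)$ with probability tending to one.

On the other hand, $\Pi'(\ell>A\ell_n)\le C\exp(-cA^2\ell_n^2\log^\rho n)$ for $A\geq1$. Since $\EE_{f^0,g^0}Z_n=1$, the posterior mass of $\{\ell>A\ell_n\}$ tends to zero for a large fixed $A$. If $\ell\le A\ell_n$, the frequencies above $A\ell_n$ are pure noise under $p_{f,g}$. Keeping only these frequencies and using \eqref{eq:gauss}, we find
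\[
d_H^2(p^0,p_{f,g})\geq c\sum_{k>A\ell_n}|\theta^0_k|^2\geq c\,\ell_n^{-2s}/\log^2n.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theo:sharp}}\label{sec:sharp}

For the upper bound, we list all possible guesses for the law of the shifts and for the lowest frequencies of the shape. For each guess we estimate the other frequencies with a Pinsker filter. A small hold-out sample then selects one guess. Sharp adaptation in Gaussian sequence models is due to Efromovich and Pinsker \cite{EP}, and sample splitting is used for this purpose in density estimation in \cite{RT}.

\subsection{The estimator}

Let $n$ be larger than a suitable absolute constant, and put
\[
m:=\lceil n/\log n\rceil,\quad n_1:=n-m,\quad D:=\lceil e^{\log^2n}\rceil,\quad B_n:=\log\log n,\quad\lambda_n:=1/\log n .
\]
A \emph{guess} is a tuple $\dd=(\ell,\vartheta,\tilde g,\Lambda,\sigma,\eta)$ with $\ell\in\{1,\dots,n\}$ and the following properties:
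\begin{itemize}
\item $\vartheta$ is supported on $\{|k|\le\ell\}$, has coordinates in $D^{-1}(\Z+\ii\Z)$, and $\|\vartheta\|\le B_n$;
\item $\tilde g\in\M$ has at most $\ell$ atoms, whose locations and weights are multiples of $1/D$;
\item $\Lambda,\sigma\in(0,n]$ and $\eta\in(0,1]$ are multiples of $1/D$.
\end{itemize}
There are at most $D^{C\ell}$ guesses with a given $\ell$, where $C$ is absolute. Hence the weights $\Delta(\dd):=\ell\log^3n$ satisfy $\sum_\dd e^{-\Delta(\dd)}\le1$.

Given a guess, we use the notation of Section \ref{sec:lin} and set
\[
w_k:=\big(1-(|k|/\Lambda)^\sigma\big)_+,\qquad\cK:=\{k:\ \ell<|k|<\Lambda,\ I_k\geq\eta\}.
\]
Define
\[
\tilde u_k:=\frac{w_k}{n_1I_k}\sum_{j\le n_1}S_k(Y_j)\quad\text{for }k\in\cK,\qquad\tilde u_k:=0\quad\text{otherwise}.
\]
Let $\hat u$ be the projection of $\tilde u$, for the Euclidean norm $\|\cdot\|_I$ on $\Cx^{\cK}$, onto the convex set $\{u\in\Cx^\cK:\|u\|^2\le\eta\}$. The candidate attached to $\dd$ is $\hat p_\dd:=p_{\vartheta+\hat u,\tilde g}$. Its shape has norm at most $B_n+1$.

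The final estimator is $\hat p:=\hat p_{\hat\dd}$, where $\hat\dd$ maximises
\begin{equation}\label{eq:select}
\lambda_n\sum_{j>n_1}\log\hat p_\dd(Y_j)-\Delta(\dd).
\end{equation}
It does not depend on $s$ or $R$.

\subsection{Risk of a good guess}

Fix $(f^0,g^0)\in\cH_s(R)\times\M$. We write $p:=p_{f^0,g^0}$, $\EE:=\EE_{f^0,g^0}$ and $r_n:=r_n(s,R)$. Note that $r_n$ is a constant multiple of $\epsilon_n^2$.

\begin{proposition}\label{prop:oracle}
For $n$ large, there is a deterministic guess $\dd_*$ with $\ell=J_n$ whose candidate $\hat p_*$ satisfies
\[
\EE\,d_H^2(p,\hat p_*)\le\big(\tfrac12+o(1)\big)r_n,\qquad\text{and}\qquad d_H^2(p,\hat p_*)\le\epsilon_n\ \text{ for every sample}.
\]
\end{proposition}

\begin{proof}
\emph{Choice of the guess.} Take $\ell=J_n$, and let $\vartheta$ be a nearest lattice point to $(\theta^0_k)_{|k|\le\ell}$. Let $\tilde g$ be the $D$-rounding of the measure given by Proposition \ref{prop:atoms} for $(f^0,g^0)$ and $J=J_n$. Let $\Lambda$, $\sigma$ and $\eta$ be obtained by rounding
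\[
\Lambda_n:=\Big(\frac{(s+1)(2s+1)R^2n}{2s}\Big)^{\frac1{2s+1}},\qquad s,\qquad\frac{\epsilon_n}{\log n}
\]
up to multiples of $1/D$. This is a valid guess for $n$ large.

Put $u^0:=(\theta^0_k\mathbf 1_{|k|>\ell})_k$. The rounding errors are smaller than any power of $1/n$. Hence Lemma \ref{lem:coupling}, Proposition \ref{prop:atoms} and \eqref{eq:Jn} give
\begin{equation}\label{eq:sizes}
d_H(p,q_{u^0})\le C\epsilon_nK_n^{-1/4},\qquad\|u^0\|^2\le R^2J_n^{-2s}=o(\eta),\qquad d_H^2(p,q)=o(\eta).
\end{equation}
Since $d_H^2(q,\hat p_*)\le\|\hat u\|^2/2\le\eta/2$ and $\eta=o(\epsilon_n)$, the second claim follows.

The restriction of $u^0$ to $\cK$ belongs to the set on which we project, so $\|\hat u-u^0\|_I\le\|\tilde u-u^0\|_I$. Proposition \ref{prop:lin} and \eqref{eq:sizes} then yield
\[
d_H(p,\hat p_*)\le\|\tilde u-u^0\|_I/\sqrt2+o(\epsilon_n),
\]
with a deterministic remainder. It is thus enough to prove that $\EE\|\tilde u-u^0\|_I^2\le(1+o(1))r_n$.

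\emph{Bias.} Write $p/q=1+Tu^0+\zeta$. By Proposition \ref{prop:lin} and the Cauchy--Schwarz inequality,
\[
\|\zeta\|_{L^2(q)}\le C\|u^0\|^2+\|p-q_{u^0}\|_4\,\|q^{-1}\|_2^{1/2}=o(\epsilon_n).
\]
For the last step we used \eqref{eq:moments}, \eqref{eq:sizes} and Proposition \ref{prop:compare}(i), with $B=R+1$ and $\omega$ so small that $(\epsilon_nK_n^{-1/4})^{1-\omega}=o(\epsilon_n)$.

For $k\in\cK$, \eqref{eq:orth} gives $\EE_pS_k=I_k(u^0_k+b_k)$, where $b_k:=\EE_q[S_k\zeta]/I_k$. By Bessel's inequality, $\sum_{k\in\cK}I_k|b_k|^2\le\|\zeta\|^2_{L^2(q)}$. An index $|k|>\ell$ outside $\cK$ has $w_k=0$ or $I_k<\eta$. Moreover $1-w_k\le(|k|/\Lambda)^s$, because $\sigma\geq s$. Therefore
\[
\|\EE\tilde u-u^0\|_I\le\Big(\sum_k(1-w_k)^2|u^0_k|^2+\eta\|u^0\|^2\Big)^{1/2}+\|\zeta\|_{L^2(q)}\le R\Lambda_n^{-s}+o(\epsilon_n).
\]

\emph{Variance.} Under $p$ and given the shift, the coordinate $y_k$ is independent of $a_k(y)$ and has second moment $1+|u^0_k|^2$. So $\EE_p|S_k|^2\le(1+\eta)\EE_p|a_k|^2$. Since $|a_k|\le1$,
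\[
(\EE_p|a_k|^2)^{1/2}=\|a_k\sqrt p\|_2\le\|a_k\sqrt q\|_2+d_H(p,q)=\sqrt{I_k}+o(\sqrt\eta).
\]
Hence $\EE_p|S_k|^2\le(1+o(1))I_k$, uniformly in $k\in\cK$. It follows that
\[
\EE\|\tilde u-\EE\tilde u\|_I^2\le\frac{1+o(1)}{n_1}\sum_{k\neq0}w_k^2\le(1+o(1))\frac{2\Lambda_n}n\int_0^1(1-x^s)^2dx .
\]
The integral equals $2s^2/((s+1)(2s+1))$. Adding the squared bias and the variance, we obtain $1+o(1)$ times
\[
R^2\Lambda_n^{-2s}+\frac{2\Lambda_n}n\,\frac{2s^2}{(s+1)(2s+1)}=\frac{2\Lambda_n}n\,\frac{s+2s^2}{(s+1)(2s+1)}=\frac{2s\Lambda_n}{(s+1)n}=r_n.\qedhere
\]
\end{proof}

\subsection{Upper bound}

The selection step must not lose any constant factor. We start from the exponential inequality for penalised likelihood of \cite{BC,Zha}, and then apply Proposition \ref{prop:compare}(ii). For a density $p'$, put
\[
\Phi(p'):=\lambda_n^{-1}\,\EE_p\big[1-(p'/p)^{\lambda_n}\big].
\]
The quantity $(1-x^\lambda)/\lambda$ is non-increasing in $\lambda$, and $\lambda_n\le1/2$. So $\Phi(p')\geq2\EE_p[1-\sqrt{p'/p}]=d_H^2(p,p')$. We also have $\EE_p(p'/p)^{\lambda_n}\le e^{-\lambda_n\Phi(p')}$. Conditioning on the first $n_1$ curves, we deduce that
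\[
U:=\max_\dd\Big\{\lambda_nm\,\Phi(\hat p_\dd)+\lambda_n\sum_{j>n_1}\log\frac{\hat p_\dd}p(Y_j)-\Delta(\dd)\Big\}
\]
satisfies $\EE e^U\le\sum_\dd e^{-\Delta(\dd)}\le1$. Thus $\EE U_+\le1$ and $\EE U_+^2\le2$. Since $\hat\dd$ maximises \eqref{eq:select},
\begin{equation}\label{eq:X}
d_H^2(p,\hat p)\le\Phi(\hat p)\le X:=\frac1m\sum_{j>n_1}\log\frac p{\hat p_*}(Y_j)+\frac{\Delta(\dd_*)+U_+}{\lambda_nm}.
\end{equation}

By \eqref{eq:Jn}, the last term of $X$ is $o(\epsilon_n^2)$ in quadratic mean. The shape of $\hat p_*$ has norm at most $R+2$, so \eqref{eq:compare} applies to $(p,\hat p_*)$ with fixed constants. Together with Proposition \ref{prop:oracle}, it gives
\begin{align*}
\EE X&=\EE\,d_{KL}(p,\hat p_*)+o(\epsilon_n^2)\le(1+o(1))r_n,\\
\EE X^2&\le C\,\EE\big[d_H^4(p,\hat p_*)+m^{-1}d_H^2(p,\hat p_*)\big]+o(\epsilon_n^4)\le C\epsilon_n^3 .
\end{align*}
By \eqref{eq:X} and H\"older's inequality,
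\[
\EE\,d_H(p,\hat p)^{5/2}\le\EE X^{5/4}\le(\EE X)^{3/4}(\EE X^2)^{1/4}\le C\epsilon_n^{9/4}.
\]

We now apply Proposition \ref{prop:compare}(ii) to $(p,\hat p)$, with $B=B_n+1$ and $\phi(x)=(1-x^{\lambda_n})/\lambda_n$. Here $\phi''(1)=1-\lambda_n$, one may take $b=2$, and $e^{CB^2}=n^{o(1)}$. We obtain
\[
2(1-\lambda_n)\,\EE\,d_H^2(p,\hat p)\le\EE\,\Phi(\hat p)+n^{o(1)}\epsilon_n^{9/4}\le(1+o(1))r_n .
\]
In the same way, \eqref{eq:compare} gives $\EE\,d_{KL}(p,\hat p)\le2\EE\,d_H^2(p,\hat p)+n^{o(1)}\epsilon_n^{9/4}\le(1+o(1))r_n$. This proves both upper bounds.

\subsection{Lower bound}

Let $g^0$ be the Dirac mass at $0$, so that the true density is $L_\theta$. We write $\EE_\theta$ for the expectation over the sample. Let
\[
\Theta_n:=\{\theta\in\cH_s(R):\ \theta_k=0\text{ for }|k|\le J_n\}.
\]
By \eqref{eq:Jn}, we have $\|\theta\|^2=o(\epsilon_n)$ uniformly on $\Theta_n$.

The mean of the $n$ curves is sufficient. By Pinsker's theorem (Appendix \ref{app:A}), the minimax risk for $\|\hat\theta-\theta\|^2$ over $\cH_s(R)$ is $(1+o(1))r_n$. Over $\Theta_n$, the frequencies $|k|>J_n$ are sufficient. An estimator based on them can be completed by the empirical means at the other frequencies. This gives an estimator over $\cH_s(R)$, at an additional cost $(2J_n+1)/n=o(r_n)$. Hence
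\begin{equation}\label{eq:pinsker}
\inf_{\hat\theta}\sup_{\theta\in\Theta_n}\EE_\theta\|\hat\theta-\theta\|^2\geq(1-o(1))r_n .
\end{equation}

\paragraph{Hellinger loss}
Let $\hat h$ be any estimator with values in the non-negative functions of $L^1(\QQ)$, and define $\hat\theta_k:=2\int y_k\,\hat h(y)^{1/2}\,d\QQ(y)$. Since $\sqrt{L_\theta}=e^{-\|\theta\|^2/4}L_{\theta/2}$, the same functional applied to $L_\theta$ equals $e^{-\|\theta\|^2/4}\theta_k$. The real and imaginary parts of the $\sqrt2\,y_k$ are orthonormal in $L^2(\QQ)$. So Bessel's inequality gives
\[
\big\|\hat h^{1/2}-L_\theta^{1/2}\big\|_2\geq\frac1{\sqrt2}\big\|\hat\theta-e^{-\|\theta\|^2/4}\theta\big\|\geq\frac1{\sqrt2}\Big(\|\hat\theta-\theta\|-\frac{\|\theta\|^3}4\Big).
\]
With \eqref{eq:pinsker}, we get, uniformly in $\hat h$,
\begin{equation}\label{eq:lower}
\sup_{\theta\in\Theta_n}\EE_\theta\big\|\hat h^{1/2}-L_\theta^{1/2}\big\|_2^2\geq\big(\tfrac12-o(1)\big)r_n .
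\end{equation}
Given $\widehat\PP$, let $\hat h$ be the density of its absolutely continuous part with respect to $\QQ$. A singular part only increases the Hellinger distance, so \eqref{eq:lower} is the required bound.

\paragraph{Kullback--Leibler loss}
With the same $\hat h$, we have $d_{KL}(L_\theta,\widehat\PP)\geq\EE_\QQ F(L_\theta,\hat h)$, where $F(a,b):=a\log(a/b)-a+b\geq0$. Fix $t\in(0,1)$, and let $\check h$ be $\hat h$ clipped to the interval $[1-t,1+t]$.

The function $F(a,\cdot)$ is convex with its minimum at $a$, and $F(a,b)\geq(a-b)^2/(2\max(a,b))$. So, on the set $\{|L_\theta-1|\le t\}$,
\[
F(L_\theta,\hat h)\geq F(L_\theta,\check h)\geq2\,\frac{1-t}{1+t}\big(\check h^{1/2}-L_\theta^{1/2}\big)^2 .
\]
Outside this set, $(\check h^{1/2}-L_\theta^{1/2})^2\le4t^{-2}(L_\theta-1)^4$. By \eqref{eq:L4} below, $\EE_\QQ(L_\theta-1)^4\le C\|\theta\|^4=o(\epsilon_n^2)$ on $\Theta_n$. Applying \eqref{eq:lower} to $\check h$, we see that the maximal Kullback--Leibler risk is at least $(\frac{1-t}{1+t}-o(1))r_n$. Letting $t\to0$ ends the proof of Theorem \ref{theo:sharp}.\qed

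\section{Concluding remarks}\label{sec:concl}

Over Sobolev balls, the law of a randomly shifted curve is as hard to estimate as that of an unshifted one, both in rate and in constant. A Dirichlet process on the shifts is compatible with this optimal rate, provided that the prior on the shape is suitably chosen.

Some questions remain. The exact constant is attained here by a penalised likelihood selection, which is not computationally practical. We do not know whether a posterior mean can attain it adaptively. Next, the lower bound uses a degenerate law of the shifts. When $g^0$ has a smooth density the weights $I_k$ decay, and we expect faster rates over such classes. Finally, our results concern the law of the curves. The recovery of $f^0$ and $g^0$ themselves is a different inverse problem, for which we refer to \cite{BG2}.

\appendix

\section{Classical results}\label{app:A}

\paragraph{Hellinger distance and tests}
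The squared Hellinger distance is jointly convex, and it does not increase when one takes marginals. Also, $\|p-q\|_1\le2d_H(p,q)$. We use the tests of Le Cam and Birg\'e, see \cite[Section 7]{GGvdV}. There is an absolute constant $c_0>0$ such that, if a Hellinger ball $\mathcal B$ lies at distance at least $d$ from $P$, then some test $\psi$ satisfies
\begin{equation}\label{eq:test}
P^{\otimes n}\psi\le e^{-c_0nd^2},\qquad\sup_{P'\in\mathcal B}(P')^{\otimes n}(1-\psi)\le e^{-c_0nd^2}.
\end{equation}

\paragraph{Hypercontractivity}
For $a\in(0,1]$, let $\mathcal O_ah(y):=\int h(ay+\sqrt{1-a^2}\,y')\,d\QQ(y')$. Nelson's theorem \cite{Nel} states that $\|\mathcal O_ah\|_{1+a^{-2}}\le\|h\|_2$. A direct computation gives $\mathcal O_aL_u=L_{au}$. Consequently, for $r\geq2$ and $t=\sqrt{r-1}$,
\begin{equation}\label{eq:hyper}
\|p_{f,g}-p_{f',g'}\|_r\le\|p_{tf,g}-p_{tf',g'}\|_2 .
\end{equation}
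In particular, for $\|u\|\le1$,
\begin{equation}\label{eq:L4}
\|L_u-1\|_4\le\big(e^{6\|u\|^2}-1\big)^{1/2}\le C\|u\|.
\end{equation}

\paragraph{Stick-breaking}
By \cite{Set}, a draw from $D_\alpha$ can be written as the discrete measure that puts the mass $V_i\prod_{j<i}(1-V_j)$ at the point $X_i$, for $i\geq1$. Here the $V_i$ have law $\mathrm{Beta}(1,|\alpha|)$, the $X_i$ have law $\alpha/|\alpha|$, and all these variables are independent.

\paragraph{Pinsker's theorem}
Suppose that one observes $t_j+\varepsilon z_j$ for $j\geq1$, where the $z_j$ are independent real standard Gaussian variables. Suppose also that $\sum_j a_j^2t_j^2\le Q$, where the $a_j>0$ are non-decreasing and $a_j/j^s\to1$. By \cite{Pin}, the minimax quadratic risk is equivalent, as $\varepsilon\to0$, to
\[
\big((2s+1)Q\big)^{\frac1{2s+1}}\Big(\frac{s\,\varepsilon^2}{s+1}\Big)^{\frac{2s}{2s+1}}.
\]
In our setting, each value of $|k|\geq1$ carries four real coordinates. So $Q=4^{2s}R^2$ and $\varepsilon^2=1/(2n)$, and this expression equals $r_n(s,R)$.

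\section{Tools for the proofs of the main results}\label{app:B}

\subsection{Hellinger neighbourhoods and finite mixtures}

\begin{proof}[Proof of Lemma \ref{lem:coupling}]
For any coupling $(\varphi,\varphi')$ of $g$ and $g'$, joint convexity and \eqref{eq:gauss} give
\[
d_H^2(p_{f,g},p_{f',g'})\le\EE\min\big(2,\tfrac12\|\theta\bullet\varphi-\theta'\bullet\varphi'\|^2\big).
\]
Part (i) is the case $\varphi=\varphi'$. For (ii), note that $|e^{2\pi\ii x}-1|\le2\pi|x|^{s\wedge1}$. It follows that $\|\theta\bullet\varphi-\theta\bullet\varphi'\|^2\le4\pi^2R^2|\varphi-\varphi'|^{2(s\wedge1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:atoms}]
\emph{Reduction to Fourier coefficients.} Write $c_k(g):=\int e^{-2\pi\ii k\varphi}dg(\varphi)$. For two densities, $d_H^2(p,q)\le\EE_\QQ[(p-q)^2/p]\le\|p-q\|_4^2\|p^{-1}\|_2$. So \eqref{eq:moments}, \eqref{eq:hyper} and \eqref{eq:gauss} give, for every $G\in\M$,
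\begin{equation}\label{eq:kernel}
d_H^2(p_{f,g},p_{f,G})\le C\|p_{\sqrt3f,g}-p_{\sqrt3f,G}\|_2^2=C\sum_k\kappa_k|c_k(g)-c_k(G)|^2,
\end{equation}
where the $\kappa_k$ are the Fourier coefficients of
\[
\Gamma(x):=\exp\Big(6\sum_k|\theta_k|^2\cos2\pi kx\Big).
\]
The exponent has non-negative Fourier coefficients, hence $\kappa_k\geq0$. The weight $(1+|k|)^{2s}$ is submultiplicative, so the weighted $\ell^1$ norm of the Fourier coefficients is an algebra norm. Expanding the exponential, we get
\begin{equation}\label{eq:kappa}
\sum_k(1+|k|)^{2s}\kappa_k\le\exp\Big(6\sum_k(1+|k|)^{2s}|\theta_k|^2\Big)\le\exp(6\cdot4^sR^2).
\end{equation}

\emph{Random quadrature.} By Lemma \ref{lem:coupling}(ii), we may move $g$ to an arbitrarily fine grid, and so assume that it has finite support. Let $d:=\lceil s\rceil$. The claim is trivial for $J<2d$. Otherwise put $N:=\lfloor J/(2d)\rfloor$.

Cut $[0,1)$ into $N$ intervals of length $1/N$. If an interval has $g$-mass $x>0$, split the restriction of $g$ to it into $\lceil Nx\rceil$ equal measures. This writes $g=\sum_jg_j$ with at most $2N$ terms. Each $g_j$ is carried by an interval of length $1/N$ and has mass $m_j\le1/N$.

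Consider the non-negative measures on the support of $g_j$ that have the same moments of orders $0,\dots,d-1$ as $g_j$. They form a compact polytope defined by $d$ linear equations, so its vertices have at most $d$ atoms. The measure $g_j$ is a convex combination of these vertices. Hence there is a random vertex $G_j$ with $\EE G_j=g_j$. Take the $G_j$ independent. Then $G:=\sum_jG_j$ is a probability measure with at most $2dN\le J$ atoms.

A Taylor expansion of $e^{-2\pi\ii k\varphi}$ to degree $d-1$ on the interval that carries $g_j$ gives
\[
|c_k(G_j)-c_k(g_j)|\le2m_j\min\big(1,(2\pi|k|/N)^d\big)\le2m_j(2\pi|k|/N)^s .
\]
These differences are independent and centred, and $\sum_jm_j^2\le1/N$. Therefore
\[
\EE|c_k(G)-c_k(g)|^2\le4(2\pi|k|)^{2s}N^{-2s-1}.
\]
By \eqref{eq:kernel} and \eqref{eq:kappa}, $\EE\,d_H^2(p_{f,g},p_{f,G})\le CN^{-2s-1}$. Some realisation of $G$ satisfies the same bound.
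\end{proof}

\subsection{Link between the divergences}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
(i) Let $H_t:=p_{tf,g}-p_{tf',g'}$, so that $H_1=p-q$. Let $\nu$ be the difference between the law of $\theta\bullet\varphi$ under $g$ and the law of $\theta'\bullet\varphi$ under $g'$. By \eqref{eq:gauss}, we have the moment expansion familiar from \cite{BNR}:
\[
\|H_t\|_2^2=\sum_{j\geq0}\gamma_jt^{2j},\qquad\gamma_j:=\frac{2^j}{j!}\iint(\re\langle u,v\rangle)^j\,d\nu(u)\,d\nu(v).
\]
Each $\gamma_j$ is non-negative, because the powers of a real inner product are positive semi-definite kernels. Moreover $\|H_t\|_2\le2e^{t^2B^2}$ by \eqref{eq:moments}.

Let $a\in(0,1)$ and $t=\sqrt{r-1}$. By \eqref{eq:hyper} and H\"older's inequality for the series,
\begin{equation}\label{eq:r2}
\|H_1\|_r\le\|H_t\|_2\le\|H_1\|_2^{1-a}\,\|H_{t^{1/a}}\|_2^{a}\le e^{CB^2}\|H_1\|_2^{1-a},
\end{equation}
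where $C$ depends only on $r$ and $a$. Insert the case $r=4$ into the interpolation inequality $\|H_1\|_2^3\le\|H_1\|_1\|H_1\|_4^2$. This gives
\[
\|H_1\|_2^{1+2a}\le e^{CB^2}\|H_1\|_1\le2e^{CB^2}d_H(p,q).
\]
We conclude from \eqref{eq:r2} by choosing $a$ such that $(1-a)/(1+2a)=1-\omega$.

(ii) Taylor's formula gives, for $x>0$,
\[
\big|\phi(x)-\phi'(1)(x-1)-\tfrac12\phi''(1)(x-1)^2\big|\le b(1+x^{-4})|x-1|^3 .
\]
Put $\chi^2:=\EE_p(q/p-1)^2$. Since $\EE_p(q/p-1)=0$,
\begin{align*}
\big|\EE_p\phi(q/p)-\tfrac12\phi''(1)\chi^2\big|&\le b\,\EE_\QQ\big[|p-q|^3(p^{-2}+p^2q^{-4})\big]\\
&\le b\,\|p-q\|_6^3\,\|p^{-2}+p^2q^{-4}\|_2\le b\,e^{CB^2}d_H(p,q)^{5/2}.
\end{align*}
The last step uses (i) with $r=6$ and $\omega=1/6$, together with \eqref{eq:moments} and the Cauchy--Schwarz inequality. For the function $(\sqrt x-1)^2$, this bound reads $|d_H^2-\chi^2/4|\le e^{CB^2}d_H^{5/2}$. Eliminating $\chi^2$ between the two bounds proves (ii).
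\end{proof}

\subsection{Linearisation}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Let $\tilde g_y(d\varphi):=L_{\vartheta\bullet\varphi}(y)\,\tilde g(d\varphi)/q(y)$. This probability measure depends only on the low frequencies of $y$. Since $\vartheta$ and $u$ have disjoint supports,
\[
\frac{q_u}q(y)=\int L_{u\bullet\varphi}(y)\,\tilde g_y(d\varphi),\qquad Tu(y)=\int2\re\langle u\bullet\varphi,y\rangle\,\tilde g_y(d\varphi).
\]
The integrands depend only on the high frequencies. Under $q$, they are independent of $\tilde g_y$, and their joint law is that of $(L_u,2\re\langle u,y\rangle)$ under $\QQ$, whatever $\varphi$. Jensen's inequality and \eqref{eq:L4} therefore give
\begin{gather*}
\EE_q(q_u/q-1-Tu)^2\le\EE_\QQ\big(L_u-1-2\re\langle u,y\rangle\big)^2=e^{2\|u\|^2}-1-2\|u\|^2\le C\|u\|^4,\\
\EE_q(q_u/q-1)^4\le\|L_u-1\|_4^4\le C\|u\|^4 .
\end{gather*}
The first line is the first claim. Since $|\sqrt{1+x}-1-x/2|\le x^2/2$ for $x\geq-1$, the two lines together give
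\[
\big\|\sqrt{q_u/q}-1-\tfrac12Tu\big\|_{L^2(q)}\le C\|u\|^2,
\]
and likewise for $v$. Finally, $\|Tu-Tv\|^2_{L^2(q)}=2\|u-v\|_I^2$ by \eqref{eq:orth}. The second claim follows from the triangle inequality.
\end{proof}

\subsection{Prior mass and sieve}

For $z\in\Z+\ii\Z$, let $Q_{\delta,z}$ be the half-open square of side $\delta$ centred at $\delta z$. Let $\nu_\delta$ be the law of one active coefficient given $\delta$, under either prior. After rescaling by $\delta$, the normalising constant of $\nu_\delta$ lies between two positive absolute constants. Hence, with absolute constants and for all $\delta\in(0,1]$,
\begin{equation}\label{eq:cells}
\frac{c\,e^{-2\delta^2|z|^2}}{(1+|z|^2)^{3}}\le\nu_\delta(Q_{\delta,z})\le\frac C{(1+|z|^2)^{3}},\qquad\int e^{|x|^2}d\nu_\delta(x)\le C .
\end{equation}
We call \emph{box} an event that fixes $\ell$, $\delta$, and the squares $Q_{\delta,z_k}$ containing $\theta_k$ for $|k|\le\ell$. Its centre is the sequence $(\delta z_k\mathbf 1_{|k|\le\ell})_k$.

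\begin{proof}[Proof of Proposition \ref{prop:mass}]
\emph{The shape.} Take $\ell=\lceil K_n\rceil$, and let $\delta$ be the admissible scale in $(\frac12n^{-1/2},n^{-1/2}]$. Consider the box for which $\theta^0_k\in Q_{\delta,z_k}$ for all $|k|\le\ell$. On this box,
\[
\|f-f^0\|^2\le2(2\ell+1)/n+R^2\ell^{-2s}\le C\epsilon_n^2 .
\]
We have $|z_k|^2\le2|\theta^0_k|^2/\delta^2+1$. So, by \eqref{eq:cells}, the probability of the box is at least
\[
\exp\Big(-CK_n-3\sum_{|k|\le\ell}\log(1+n|\theta^0_k|^2)\Big).
\]
The term $k=0$ is $O(\log n)$. For $1\le|k|\le\ell$, we write
\[
1+n|\theta^0_k|^2\le(\ell/|k|)^{2s}\big(1+n\ell^{-2s}|k|^{2s}|\theta^0_k|^2\big).
\]
The sum of the corresponding logarithms is at most $4s\log(\ell^\ell/\ell!)+n\ell^{-2s}R^2\le4s\ell+R^2K_n$. This proves the first bound.

\emph{The law of the shifts.} By Proposition \ref{prop:atoms} and \eqref{eq:Jn}, there is $\tilde g$ with atoms $\varphi_1,\dots,\varphi_J$, where $J\le J_n$, such that $d_H(p^0,p_{f^0,\tilde g})=o(\epsilon_n)$. Let $m_1,\dots,m_J>0$ be its weights, and put $v_i:=m_i/(m_i+\dots+m_J)$. In the stick-breaking representation of $g$, consider the event
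\[
|V_i-v_i|\le n^{-2}\quad\text{and}\quad|X_i-\varphi_i|\le n^{-1/(s\wedge1)}\qquad\text{for all }i\le J .
\]
Each of these $2J$ independent conditions has probability at least $n^{-C}$. By \eqref{eq:Jn}, the event has probability at least $e^{-K_n}$ for $n$ large.

On this event we couple $g$ and $\tilde g$ as follows. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and put $\iota:=\min\{i:U_i\le V_i\}$ and $\iota':=\min\{i:U_i\le v_i\}$. Note that $\iota'\le J$, since $v_J=1$. Then $X_\iota$ has law $g$, $\varphi_{\iota'}$ has law $\tilde g$, and $\Pr(\iota\neq\iota')\le Jn^{-2}\le1/n$. Lemma \ref{lem:coupling}(ii) gives $d_H^2(p_{f^0,g},p_{f^0,\tilde g})\le C/n=o(\epsilon_n^2)$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
Let $A'\geq1$ be a constant to be chosen, and put $K:=A'K_n$.

\emph{The shape.} The series $\sum_{z\in\Z+\ii\Z}(1+|z|^2)^{-3/2}$ converges. So \eqref{eq:cells} provides an absolute constant $C_1$ such that
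\[
\sum_{\text{boxes }\mathcal B\text{ with }\ell\le K}\Pi(\mathcal B)^{1/2}\le e^{C_1K}.
\]
Among these boxes, keep those with $\Pi(\mathcal B)\geq e^{-2(C_1+1)K}$. There are at most $e^{2(C_1+1)K}$ of them. The others have total mass at most $e^{-(C_1+1)K}e^{C_1K}=e^{-K}$.

On a box with $\ell\le K$, the squared distance from $\theta$ to the centre is at most $2A'\epsilon_n^2$. Indeed, it is at most $(2\ell+1)/(2n)$ under the continuous prior, and it is zero under the lattice prior. Let $\cF_n$ be the set of sequences $\theta$ that are supported on $\{|k|\le K\}$, satisfy $\|\theta\|^2\le n$, and lie within $\sqrt{2A'}\,\epsilon_n$ of the centre of a kept box. By Markov's inequality and \eqref{eq:cells},
\[
\Pi(f\notin\cF_n)\le2^{1-K}+e^{-K}+e^{-n}C^{2K+1}.
\]
The last term is at most $e^{-K}$ for $n$ large, because $K=o(n)$.

\emph{The law of the shifts.} Let $J:=\lceil K/\log n\rceil$. Let $\cG_n$ be the set of $g\in\M$ that give mass at least $1-1/n$ to some set of at most $J$ points. The variables $-\log(1-V_i)$ are exponential with rate $|\alpha|$. Hence, for $n$ large,
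\[
D_\alpha(g\notin\cG_n)\le\Pr\Big(\prod_{i\le J}(1-V_i)>\frac1n\Big)\le\frac{(|\alpha|\log n)^J}{J!}\le K_n^{-J/2}\le e^{-K/(4s+2)}.
\]
Put $\cP_n:=\{p_{f,g}:f\in\cF_n,\ g\in\cG_n\}$. If $A'$ is large enough in terms of $A$ and $s$, we obtain $\Pi(p_{f,g}\notin\cP_n)\le e^{-AK_n}$.

\emph{Covering.} Let $f\in\cF_n$ and $g\in\cG_n$. Move the mass of $g$ that lies outside its $J$ points to one of them, and let $g'$ be the $n^3$-rounding of the result. For $n$ large, $\cF_n\subset\cH_1(n^2)$. Lemma \ref{lem:coupling}(ii), with $t=n^{-3}$ and $\eta=2/n$, then gives $d_H(p_{f,g},p_{f,g'})\le\epsilon_n$. Next, replace $f$ by the nearest centre $f'$ of a kept box. By Lemma \ref{lem:coupling}(i), $d_H(p_{f,g'},p_{f',g'})\le\sqrt{A'}\,\epsilon_n$. The number of pairs $(f',g')$ is at most $e^{2(C_1+1)K}(n^3+1)^{2J}\le e^{C_AK_n}$.
\end{proof}

\end{document}
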